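\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm,a4wide,cite}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\sq}{\bm{\sigma}\mathbf{q}}
\newcommand{\fE}{\mathfrak{E}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{Exact quantum field theory solution for the neutrino spin-flavor precession in a uniform magnetic field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve exactly the problem of the spin-flavor precession of virtual Majorana neutrinos in a uniform magnetic field. For any number of flavors, the dressed propagator is expressed through an average of elementary spherical waves. For two flavors, the matrix element reduces to one integral over a finite interval. It holds at any distance, field direction and CP phases, and at all energies above the propagation threshold. We obtain the long distance probability in closed form without the ultrarelativistic approximation. The correction of order $\mu B/E$ reported earlier is shown to cancel, and the actual leading corrections are found. We also determine a critical field. Below it, the inverse square law holds in every direction. Above it, the cross-section near the field line passing through the source falls only as the first power of the distance.
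\end{abstract}

\section{Introduction}

A neutrino with a transition magnetic moment changes its helicity and its flavor together when it crosses a magnetic field~\cite{SchVal81,LimMar88,Akh88}. For Majorana particles, this spin-flavor precession turns neutrinos into antineutrinos. Its phenomenology is surveyed in Ref.~\cite{Giu24}.

The precession is usually computed from an effective Schr\"odinger equation for fast particles on a straight trajectory. The assumptions of this quantum mechanical (QM) method can be tested in quantum field theory (QFT), where the neutrino is an internal line joining a source to a detector~\cite{Kob82,GiuKimLee93,GriSto96}. One then needs the propagator at a fixed energy in coordinate space. In vacuum it is a sum of spherical waves. Background matter was included in Refs.~\cite{CarChu99,AkhWil13,Dvo25}.

A magnetic field is harder to treat because it also singles out a direction. Dirac neutrinos were considered in Refs.~\cite{EgoVol22,DvoDiag} for diagonal moments and in Ref.~\cite{DvoDirac} for a transition moment. The work closest to ours is that of Dvornikov~\cite{Dvo26}. For two Majorana neutrinos with energy $E$ in a transverse field, he obtained
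\begin{equation}\label{eq:old}
P_{\nu_e\to\bar\nu_\mu}\approx P_0\left(1-\frac{b^2}{E\fE}\right)\sin^2\fE L,
\quad P_0=\frac{b^2}{\fE^2},
\quad \fE=\sqrt{b^2+\left(\frac{\Delta m^2}{4E}\right)^2},
\end{equation}
where $b=\mu B$. The second term in the brackets was interpreted as a QFT correction. The matrix elements in Refs.~\cite{DvoDiag,DvoDirac,Dvo26} are evaluated for two ultrarelativistic neutrinos, a weak transverse field and a large distance $L$. The first two restrictions, on the number of states and on their energy, are regarded in Ref.~\cite{Dvo26} as essential to the method.

In this paper we remove all these restrictions. The main result is the exact propagator, given by Eq.~\eqref{eq:GN} for any number of flavors and by Eqs.~\eqref{eq:Nmue}--\eqref{eq:Phi} for two flavors. We then derive the closed expression~\eqref{eq:far2}, which replaces Eq.~\eqref{eq:old} at all energies, and the critical field~\eqref{eq:bc}, which has no QM counterpart.

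Several ingredients are known. Energy levels of neutral fermions in a magnetic field were studied in Refs.~\cite{Ter65,DvoMaa07}, and those of two Majorana neutrinos in Ref.~\cite{Pop26}, where one dimensional wave packets were evolved in time. The scalar Fourier integral that we meet for two flavors also occurs for particles with Rashba coupling, where it was expanded in a series~\cite{Jur14}. Our tools are Feynman's parameter formula~\cite{Fey49} and Lighthill's asymptotics for anisotropic waves~\cite{Lig60}.

The paper proceeds as follows. The wave equation is given in Sec.~\ref{sec:ED} and the observable in Sec.~\ref{sec:QFT}. We find the propagators in Sec.~\ref{sec:PROP} and the transition probability in Sec.~\ref{sec:PROB}. Section~\ref{sec:QM} contains the comparison with QM and with Eq.~\eqref{eq:old}. The results are discussed in Sec.~\ref{sec:DISC}. The long distance estimate is proved in the Appendix.

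\section{Majorana neutrinos in a magnetic field}\label{sec:ED}

In this section, we put the wave equation in Hamiltonian form.

Consider $N$ Majorana mass eigenstates with left-handed Weyl fields $\eta=(\eta_1,\dots,\eta_N)$. The flavor fields are $U\eta$, where $U$ is the mixing matrix. The mass matrix $m$ is diagonal and the matrix of dipole moments $\hat\mu$ is antisymmetric. Both may be complex, which accounts for Majorana phases and electric dipole moments. We take $\mathbf B=B\mathbf e_z$ and define $\xi=-\ii\sigma_2\eta^*$. The column $\psi=(\xi,\eta)^{\mathrm T}$ obeys $\ii\dot\psi=H(\mathbf p)\psi$, where $\mathbf p=-\ii\nabla$ and
\begin{equation}\label{eq:H}
H(\q)=\bm\alpha\q+W,\quad
\bm\alpha=\begin{pmatrix}\bm\sigma&0\\0&-\bm\sigma\end{pmatrix},\quad
W=\begin{pmatrix}0&X^\dagger\\X&0\end{pmatrix},\quad
X=m-\hat\mu B\sigma_3 .
\end{equation}
The Pauli matrices $\sigma_i$ act on the spin. Those acting on two mass eigenstates are denoted by $\tau_i$. The equations of Ref.~\cite{Dvo26} correspond to $N=2$, real masses and $\hat\mu=\mu\tau_2$.

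Our only assumption on the parameters is
\begin{equation}\label{eq:thr}
E>E_0\equiv\|W\|,
\end{equation}
where $\|\cdot\|$ is the operator norm. The threshold $E_0$ is the largest rest energy of a neutrino in the field. At $B=0$ it is the largest mass.

\section{Quantum field theory formalism for the spin-flavor precession}\label{sec:QFT}

In this section, we relate the measurable cross-section to the neutrino Green function.

We keep the model of Refs.~\cite{Kob82,Dvo26}. A lepton $\ell^-$ of energy $E$ is absorbed by a static pointlike nucleus at the origin. An antilepton $\ell'^+$ is emitted by another such nucleus at $\mathbf L=L\mathbf n$. The charged leptons are plane waves. The incoming one moves along $\mathbf n$ with negative helicity, and the outgoing one moves along an arbitrary direction $\mathbf n'$ with positive helicity.

The neutrino line is the propagator $\langle0|T\{\xi\eta^\dagger\}|0\rangle$. The fields $\psi$ and $\psi^\dagger$ have the canonical anticommutator, and $\langle0|\psi\psi^\dagger|0\rangle$ projects on the positive spectrum of $H$. At $E>0$, the time Fourier transform of the propagator is therefore $\ii G^{\xi\eta}$, where $G^{\xi\eta}$ is the upper right block of
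\begin{equation}\label{eq:G}
G(\mathbf x)=\int\frac{\dd^3q}{(2\pi)^3}\,\frac{e^{\ii\q\mathbf x}}{E+\ii0-H(\q)} .
\end{equation}
This resolvent contains all mass and field insertions. We define the dimensionless spin matrix
\begin{equation}\label{eq:A}
\mathcal A=-\frac{2\pi L}{E}\left[U^*G^{\xi\eta}(\mathbf L)U^\dagger\right]_{\ell'\ell}.
\end{equation}
Up to a phase, the matrix element of Ref.~\cite{Dvo26} is
\begin{equation}
\mathcal M=\frac{E}{4\pi L}\sqrt{(1+v_\ell)(1+v_{\ell'})}\;w_+^\dagger(\mathbf n')\,\mathcal A\,w_-(\mathbf n),
\end{equation}
where $v_{\ell,\ell'}$ are the lepton velocities and $w_\pm$ are unit helicity spinors. The cross-section is $\dd\sigma=G_{\rm int}^4E^2|\mathcal M|^2(v_{\ell'}/v_\ell)\dd\Omega'$, with $G_{\rm int}$ the coupling constant. Since $w_+w_+^\dagger=(1+\bm\sigma\mathbf n')/2$, we get
\begin{gather}
\dd\sigma=\frac{G_{\rm int}^4E^4}{2\pi L^2}\,
\frac{(1+v_\ell)(1+v_{\ell'})v_{\ell'}}{4v_\ell}\,
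(P+\mathbf s\mathbf n')\frac{\dd\Omega'}{4\pi},\notag\\
P=\|\mathcal Aw_-\|^2,\qquad
\mathbf s=(\mathcal Aw_-)^\dagger\bm\sigma(\mathcal Aw_-).\label{eq:P}
\end{gather}
We call $P$ the transition probability, with the same normalization as in Eq.~\eqref{eq:old}. It is a cross-section divided by the free geometrical factor, so it can exceed unity if the field focuses neutrinos.

\section{Exact propagators of Majorana neutrinos in a magnetic field}\label{sec:PROP}

In this section, we evaluate the integral in Eq.~\eqref{eq:G} without locating its poles. We keep $\operatorname{Im}E>0$ until the end of the calculation.

\subsection{Arbitrary number of flavors}

Let $A$ be a Hermitian $d\times d$ matrix, and let $\langle\cdots\rangle$ be the uniform average over unit vectors $\chi\in\mathbb C^d$. Then
\begin{equation}\label{eq:Feyn}
\frac1{\det(E^2-A)}=\left\langle\frac{1}{(E^2-\chi^\dagger A\chi)^{d}}\right\rangle .
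\end{equation}
Indeed, in the eigenbasis of $A$ the numbers $|\chi_i|^2$ are uniformly distributed on the simplex, and Eq.~\eqref{eq:Feyn} becomes Feynman's formula for a product of $d$ denominators~\cite{Fey49}.

We apply this identity to $A=H^2=q^2+2\bm\Gamma\q+W^2$, where $\bm\Gamma=\{\bm\alpha,W\}/2$ and $d=4N$. The term quadratic in $\q$ is a multiple of the unit matrix. Hence
\begin{equation}\label{eq:square}
E^2-\chi^\dagger H^2\chi=k^2-(\q+\mathbf c)^2,\quad
\mathbf c=\chi^\dagger\bm\Gamma\chi,\quad
k^2=E^2+c^2-\|W\chi\|^2 .
\end{equation}
For each $\chi$ this is a free denominator with a real shift of the momentum. The Fourier transform of $(k^2-q^2)^{-1}$ is $-e^{\ii kr}/4\pi r$, where $r=|\mathbf x|$. Higher powers follow by differentiation with respect to $k^2$. Writing $(E-H)^{-1}=(E+H)\adj(E^2-H^2)/\det(E^2-H^2)$, with $\adj$ the adjugate matrix, we obtain
\begin{align}
G(\mathbf x)&=[E+H(\mathbf p)]\,\adj[E^2-H^2(\mathbf p)]\,\Phi_{4N}(\mathbf x),\notag\\
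\Phi_d(\mathbf x)&=-\frac1{(d-1)!}\left\langle e^{-\ii\mathbf c\mathbf x}
\left(-\frac{\partial}{\partial k^2}\right)^{d-1}\frac{e^{\ii kr}}{4\pi r}\right\rangle .\label{eq:GN}
\end{align}
The prefactor is a polynomial in the derivatives, and the average runs over a compact set. For real $E$ one has $k^2\ge E^2-E_0^2>0$. At $\mathbf x\ne0$ we may thus put $\operatorname{Im}E=0$ and differentiate under the average. Equation~\eqref{eq:GN} is the exact propagator for any $N$.

\subsection{Two flavors}

For $N=2$ the average reduces to a single integral. By rephasing the fields we can take
\begin{equation}
U=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad
X=\diag(m_1,m_2)-b\tau_2\sigma_3,\qquad b=\mu B>0,
\end{equation}
so that all CP phases reside in the complex masses. We use the notations
\begin{gather}
\bar m^2=\tfrac12(|m_1|^2+|m_2|^2),\quad \Delta m^2=|m_2|^2-|m_1|^2,\quad \delta=m_2-m_1,\notag\\
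a^2=\bar m^2+b^2,\qquad D=m_1m_2-b^2,\notag\\
\lambda=\sqrt{a^4-|D|^2}=\sqrt{(\Delta m^2/2)^2+b^2|m_1+m_2^*|^2}.\label{eq:not}
\end{gather}
For either eigenvalue of $\sigma_3$, the $2\times2$ matrix $X$ has $\det X=D$ and $\operatorname{tr}XX^\dagger=2a^2$. The matrices $T=XX^\dagger-a^2$ and $T'=X^\dagger X-a^2$ are therefore traceless, and $T^2=T'^2=\lambda^2$. In particular, $E_0^2=a^2+\lambda$.

Squaring Eq.~\eqref{eq:H} gives
\begin{equation}
H^2=q^2+a^2+Q,\qquad Q=\begin{pmatrix}T'&Y\\Y^\dagger&T\end{pmatrix},\qquad Y=-b\tau_2[\sq,\sigma_3].
\end{equation}
Here $YY^\dagger=Y^\dagger Y=4b^2q_\perp^2$, with $q_\perp^2=q_x^2+q_y^2$. Because $T'$ is traceless, $T'\tau_2=-\tau_2T'^{\mathrm T}$, where only the mass indices are transposed. Transposing $X$ is equivalent to reversing the sign of $\sigma_3$, so $T'^{\mathrm T}$ equals $T$ with $\sigma_3\to-\sigma_3$. Finally, $[\sq,\sigma_3]$ anticommutes with $\sigma_3$. These three facts give $T'Y+YT=0$, whence
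\begin{equation}
Q^2=\omega^2,\qquad \omega=\sqrt{\lambda^2+4b^2q_\perp^2}.
\end{equation}
With $\zeta=E^2-a^2-q^2$, the resolvent is
\begin{equation}\label{eq:res}
\frac1{E-H}=\frac{(E+H)(\zeta+Q)}{\zeta^2-\omega^2}.
\end{equation}

The upper right block of the numerator is $(E+\sq)Y+X^\dagger(\zeta+T)$. We use $Y=[\sq,X^\dagger]$ and $X^\dagger(2a^2-XX^\dagger)=D^*\adj X$ to bring it to the form
\begin{equation}
(E+\sq)X^\dagger(E-\sq)-D^*\adj X .
\end{equation}
The flavor projection in Eq.~\eqref{eq:A} for $e\to\bar\mu$ sends $\diag(d_1,d_2)$ to $\frac12(d_2-d_1)\sin2\theta$ and $\tau_2$ to $\ii$. The numerator becomes
\begin{align}
\mathcal N(\q)&=\tfrac12\sin2\theta\left[(E^2-q^2)\delta^*+D^*\delta\right]-\ii b\left[S(\q)+D^*\sigma_3\right],\notag\\
S(\q)&=(E+\sq)\sigma_3(E-\sq)=(E^2+q^2)\sigma_3+2\ii E(q_y\sigma_1-q_x\sigma_2)-2q_z\sq .\label{eq:Nmue}
\end{align}

The denominator equals $\det(E^2-A)$ for the auxiliary matrix $A=q^2+a^2+2b(q_x\tau_1+q_y\tau_2)+\lambda\tau_3$. We can thus repeat the steps leading to Eq.~\eqref{eq:GN} with $d=2$. The vector $\chi^\dagger\bm\tau\chi$ is uniformly distributed on the unit sphere. Let $u$ be its third component. Then $\mathbf c$ lies in the $(x,y)$ plane, and
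\begin{equation}\label{eq:ck}
c(u)=b\sqrt{1-u^2},\qquad k(u)=\sqrt{E^2-\bar m^2-\lambda u-b^2u^2}\ \ge\sqrt{E^2-E_0^2}.
\end{equation}
One has $\Phi_2=\langle \ii e^{\ii kr-\ii\mathbf c\mathbf x}/8\pi k\rangle$, and the average over the azimuth of $\mathbf c$ gives a Bessel function. With $\rho^2=x^2+y^2$, the result is
\begin{equation}\label{eq:Phi}
\boxed{\;\mathcal A=-\frac{2\pi L}{E}\,\mathcal N(-\ii\nabla)\Phi\Big|_{\mathbf x=\mathbf L},\qquad
\Phi(\mathbf x)=\frac{\ii}{16\pi}\int_{-1}^{1}\dd u\,J_0\big(c(u)\rho\big)\,\frac{e^{\ii k(u)r}}{k(u)}\;}
\end{equation}
No approximation has been made. Equation~\eqref{eq:Phi} holds for every $\mathbf L\ne0$ and every $E>E_0$.

\section{Transition probability at arbitrary energy}\label{sec:PROB}

In this section, we compute $P$, first for a transverse field and then for any direction.

Let $\mathbf L=L\mathbf e_x$. We choose $\sigma_1w_\pm=\pm w_\pm$ and $w_+=\sigma_3w_-$, so that $\sigma_2w_-=\ii w_+$. The function $\Phi$ is even in $y$ and $z$. Terms odd in $p_y$ or $p_z$ therefore drop out, and $S(\mathbf p)w_-$ reduces to $[(E+p_x)^2+p_y^2-p_z^2]w_+$. For $f=J_0(c\rho)e^{\ii kr}$, Bessel's equation gives at the detector
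\begin{align}
(E+p_x)^2f&=\left\{[(E+k)^2+c^2]J_0+[2\ii c(E+k)-c/L]J_1\right\}e^{\ii kL},\notag\\
(p_y^2-p_z^2)f&=(c/L)J_1e^{\ii kL},\notag\\
p^2f&=\left\{(k^2+c^2-2\ii k/L)J_0+2\ii kcJ_1\right\}e^{\ii kL},
\end{align}
where $J_{0,1}=J_{0,1}(cL)$. Thus $\mathcal Aw_-=\ii A_Bw_+-A_mw_-$, and the exact probability is
\begin{align}
P&=|A_B|^2+|A_m|^2,\notag\\
A_B&=\frac{\ii bL}{8E}\int_{-1}^1\frac{\dd u}{k}\,e^{\ii kL}
\left\{\left[(E+k)^2+c^2+D^*\right]J_0+2\ii c(E+k)J_1\right\},\notag\\
A_m&=\frac{\ii L\sin2\theta}{16E}\int_{-1}^1\frac{\dd u}{k}\,e^{\ii kL}
\left\{\left[\Big(E^2-k^2-c^2+\frac{2\ii k}{L}\Big)\delta^*+D^*\delta\right]J_0-2\ii kc\,\delta^*J_1\right\}.\label{eq:exact}
\end{align}
The amplitude $A_B$ describes the magnetic spin flip. The amplitude $A_m$ describes lepton number violation by the masses, as modified by the field.

As a check, let $b\to0$. Then $\dd u/k=-2\dd k/\lambda$, and the integrand of $A_m$ is a total derivative. We find $A_m=\sin2\theta\,(m_1^*e^{\ii k_1L}-m_2^*e^{\ii k_2L})/4E$, with $k_i^2=E^2-|m_i|^2$. This is the amplitude of neutrino-to-antineutrino oscillations in vacuum~\cite{SchVal80,Kob82}.

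\subsection{Long distances in a transverse field}

For any $N$, the equation $H(k\mathbf e_x)\psi=E\psi$ has $2N$ independent solutions $\psi_j$ with $k_j>0$. We normalize them to unity. In a degenerate subspace, we take the orthonormal basis which diagonalizes $\psi_i^\dagger\alpha_1\psi_j$. The numbers $v_j=\psi_j^\dagger\alpha_1\psi_j=(\dd k_j/\dd E)^{-1}$ are the group velocities. We prove in the Appendix that
\begin{equation}\label{eq:farN}
G(L\mathbf e_x)=-\frac{E}{2\pi L}\left[\sum_{j=1}^{2N}\sqrt{\frac{k_j}{Ev_j}}\;\psi_j\psi_j^\dagger\,e^{\ii k_jL}+\mathcal R\right],
\qquad \|\mathcal R\|\le\frac{C}{EL},
\end{equation}
for $EL\ge1$, with $C$ independent of $L$. The long distance problem for any number of flavors is thereby reduced to a matrix diagonalization.

For $N=2$ we prove more. If $E_0/E\le\epsilon_0<1$, then $C$ depends on $\epsilon_0$ only. In particular, the distance need not be large compared with the oscillation length.

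In this case the wave numbers solve $\zeta^2=\omega^2$, which is quadratic in $k^2$:
\begin{equation}\label{eq:kpm}
k_\pm^2=E^2-\bar m^2+b^2\pm R,\qquad
R^2=\lambda^2+4b^2(E^2-\bar m^2)=4E^2\fE^2-b^2|m_1-m_2^*|^2 .
\end{equation}
Equation~\eqref{eq:thr} implies $R>2b^2$ and $k_-^2>0$. Differentiating Eq.~\eqref{eq:kpm}, we get $k_\pm/Ev_\pm=1\pm2b^2/R$. The sum of $\psi_j\psi_j^\dagger$ over the modes with $k_j=k_\pm$ is the residue of Eq.~\eqref{eq:res} in $E$. Its $e\to\bar\mu$ component is $\mathcal N/4E\zeta$, where $\zeta=\mp(R\pm2b^2)$. We insert these expressions in Eq.~\eqref{eq:farN} and use the identity $\bar m^2\delta^*+m_1^*m_2^*\delta=\frac12\Delta m^2(m_1+m_2)^*$. Up to terms $O(1/EL)$,
\begin{align}
A_B&=\frac{b}{4ER}\sum_\pm\pm Z_\pm\left[(E+k_\pm)^2+D^*\right]e^{\ii k_\pm L},
\qquad Z_\pm=\left(1\pm\frac{2b^2}{R}\right)^{-1/2},\notag\\
A_m&=\frac{\sin2\theta}{8ER}\sum_\pm\pm Z_\pm\left[\frac{\Delta m^2}{2}(m_1+m_2)^*-2b^2\operatorname{Re}\delta\mp R\delta^*\right]e^{\ii k_\pm L}.\label{eq:far2}
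\end{align}
These amplitudes are valid to all orders in $m_{1,2}/E$ and $b/E$.

For example, take equal real masses, let $b\to0$ at fixed $bL$, and denote the neutrino velocity by $v$. Equation~\eqref{eq:far2} gives $P=\frac14(1+v)^2\sin^2(bL/v)$. The phase contains the time of flight $L/v$, and each vertex supplies a chirality factor $(1+v)/2$.

\subsection{Arbitrary field direction and the critical field}

We now let $\mathbf n$ make an angle $\vartheta$ with $\mathbf B$, keeping $N=2$. The behavior at $L\to\infty$ depends on the sign of $\lambda-2b^2$. By Eq.~\eqref{eq:not}, this sign changes once, at
\begin{equation}\label{eq:bc}
b_c^2=\frac18\left(|m_1+m_2^*|^2+\sqrt{|m_1+m_2^*|^4+4(\Delta m^2)^2}\right).
\end{equation}
The remainders in this subsection refer to fixed $E$, $b$ and masses.

\paragraph{Subcritical field.}
Let $b<b_c$, that is, $2b^2<\lambda$. We use the following result~\cite{Lig60}. Suppose that $F(\q)$ is smooth with a positive definite Hessian $F''$, that $F=F_0$ is a closed surface, and that $f$ is smooth and compactly supported. Then, uniformly in $\mathbf n$,
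\begin{equation}\label{eq:Light}
\int\frac{\dd^3q}{(2\pi)^3}\frac{f(\q)e^{\ii\q\mathbf L}}{F(\q)-F_0-\ii0}
=\frac{f(\q_*)e^{\ii\q_*\mathbf L}}{2\pi L\sqrt{\mathbf n^{\mathrm T}\adj F''(\q_*)\,\mathbf n}}+O(L^{-2}),
\end{equation}
where $\q_*$ is the point of the surface with the outward normal $\mathbf n$.

Outside a large ball, $\mathcal N/(\zeta^2-\omega^2)$ is smooth, and each derivative improves its decay by one power of $q$. A smooth cutoff there changes the Fourier integral by less than any power of $1/L$. Inside the ball we write
\begin{equation}
\frac1{\zeta^2-\omega^2}=\frac1{2\omega}\sum_\pm\frac{\pm1}{F_\pm-F_0-\ii0},\qquad F_\pm=q^2\mp\omega,\qquad F_0=E^2-a^2>\lambda .
\end{equation}
In the radial, azimuthal and axial directions, $F_\pm''=2\diag(g_1,g_2,1)$, where
\begin{equation}
g_1=1\mp\frac{2b^2\lambda^2}{\omega^3},\qquad g_2=1\mp\frac{2b^2}{\omega}.
\end{equation}
Since $\omega\ge\lambda$, we have $g_{1,2}\ge1-2b^2/\lambda>0$. Each surface $F_\pm=F_0$ thus has exactly one point $\q_\pm$ with the outward normal $\mathbf n$. Equation~\eqref{eq:Light} gives
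\begin{equation}\label{eq:oblique}
\mathcal A=-\frac1{4E}\sum_\pm\pm
\left.\frac{\mathcal N(\q)\,e^{\ii\q\mathbf L}}{\omega\sqrt{g_2(\sin^2\vartheta+g_1\cos^2\vartheta)}}\right|_{\q=\q_\pm}+O(L^{-1}).
\end{equation}
Hence $P$ stays bounded, and the inverse square law holds in all directions. At $\vartheta=\pi/2$ one has $\omega=R\pm2b^2$ and $\omega\sqrt{g_2}=R/Z_\pm$. This reproduces Eq.~\eqref{eq:far2} by an independent method.

\paragraph{Supercritical field.}
Let $b>b_c$. We place the detector at a fixed distance $\rho$ from the field line through the source and let $z\to+\infty$. The function $k(u)$ in Eq.~\eqref{eq:ck} now has its maximum inside the integration interval, at $u_0=-\lambda/2b^2$. There
\begin{equation}
k_0\equiv k(u_0)=\frac{R}{2b},\qquad k''(u_0)=-\frac{b^2}{k_0},\qquad c_0\equiv c(u_0)=\sqrt{b^2-\frac{\lambda^2}{4b^2}}>0 .
\end{equation}
The integrand in Eq.~\eqref{eq:Phi} is smooth in $u$, since $J_0$ is even. The end points contribute $O(L^{-1})$, and the stationary phase formula yields
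\begin{equation}
\Phi=\frac{e^{\ii(k_0L+\pi/4)}}{8b\sqrt{2\pi k_0L}}\,J_0(c_0\rho)+O(L^{-1}).
\end{equation}
The same argument applies after differentiation under the integral. Transverse derivatives of $e^{\ii kr}$ are $O(L^{-1})$, so we may set $p_z\to k_0$ and let $p_{x,y}$ act on $J_0(c_0\rho)$ only. To the same accuracy, $w_-=(0,1)^{\mathrm T}$. By Eq.~\eqref{eq:Nmue}, the upper component of $\mathcal Nw_-$ is $2\ii b(E+k_0)(p_x-\ii p_y)$. The lower one is the constant
\begin{equation}
\mathcal N_0=\tfrac12\sin2\theta\left[(\bar m^2-b^2)\delta^*+D^*\delta\right]+\ii b\left(a^2+D^*-\frac{\lambda^2}{2b^2}\right).
\end{equation}
Therefore
\begin{equation}\label{eq:beam}
P=\frac{\pi L}{8E^2k_0}\left[(E+k_0)^2c_0^2J_1^2(c_0\rho)+\frac{|\mathcal N_0|^2}{4b^2}J_0^2(c_0\rho)\right]+O(L^{1/2}).
\end{equation}
The cross-section~\eqref{eq:P} falls as $1/L$ whenever $J_1(c_0\rho)\ne0$. The reason is that all modes on the ring $q_\perp=c_0$, $q_z=k_0$ have their group velocity along $\mathbf B$, and they form a Bessel beam. An analogous focusing occurs in optical conical refraction~\cite{BerJef07}. It differs from the corrections to the inverse square law found in Ref.~\cite{NauShk13}, which vanish as $L$ grows.

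\section{Comparison with the quantum mechanical description}\label{sec:QM}

In this section, we recover the QM probability from the exact solution and find the corrections to it.

Let $E\to\infty$ in Eq.~\eqref{eq:Phi} with $b$, $L$ and $|m_{1,2}|^2/E$ fixed. Then $k-E\to-\bar m^2/2E-u|\Delta m^2|/4E$ uniformly in $u$. The integral becomes the average of a plane wave over a sphere, so that
\begin{equation}
8\pi E|\Phi|\to\frac{|\sin\fE_\vartheta L|}{\fE_\vartheta L},\qquad
\fE_\vartheta=\sqrt{b^2\sin^2\vartheta+\left(\frac{\Delta m^2}{4E}\right)^2}.
\end{equation}
In the same limit $\mathbf p/E\to\mathbf n$ and $\|\mathcal Nw_-\|/E^2\to4b\sin\vartheta$. Hence
\begin{equation}
P\to\frac{b^2\sin^2\vartheta}{\fE_\vartheta^2}\sin^2\fE_\vartheta L .
\end{equation}
This is the QM result~\cite{LimMar88}, including its dependence on the transverse field component only.

To find the corrections at $\vartheta=\pi/2$, we expand Eq.~\eqref{eq:far2} in $\varepsilon=\max(b/E,|m_{1,2}|^2/E^2)$. We keep the phase $\varphi=(k_+-k_-)L/2\approx\fE L$ exact, and use
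\begin{equation}\label{eq:exp}
Z_\pm=1\mp\frac{b^2}{R}+O(\varepsilon^2),\qquad
\frac{(E+k_\pm)^2}{4E^2}=1-\frac{\bar m^2}{2E^2}\pm\frac{R}{2E^2}+O(\varepsilon^2).
\end{equation}
Omitting the common factor $e^{\ii(k_++k_-)L/2}$, we get
\begin{align}
A_B&=\frac{2bE}{R}\left[\ii\left(1-\frac{\bar m^2}{2E^2}+\frac{m_1^*m_2^*}{4E^2}\right)\sin\varphi
+\left(\frac{R}{2E^2}-\frac{b^2}{R}\right)\cos\varphi+O(\varepsilon^2)\right],\notag\\
A_m&=\frac{\ii M\sin2\theta}{4E}+O(\varepsilon^{3/2}),\qquad
M=\frac{\Delta m^2}{4E\fE}(m_1+m_2)^*\sin\varphi+\ii\delta^*\cos\varphi .\label{eq:Aexp}
\end{align}
The cosine term in $A_B$ is out of phase with the leading term by $\pi/2$. It does not contribute to $P$ at first order. Using the last form of $R$ in Eq.~\eqref{eq:kpm}, we obtain
\begin{equation}\label{eq:corr}
P=P_0\left[1-\frac{\bar m^2}{2E^2}-(1-P_0)\frac{|m_1-m_2^*|^2}{4E^2}\right]\sin^2\varphi
+\frac{|M|^2\sin^22\theta}{16E^2}+O(\varepsilon^2)+O\!\left(\frac1{EL}\right).
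\end{equation}

Every first order correction in Eq.~\eqref{eq:corr} is quadratic in the masses. The term $-b^2/E\fE$ of Eq.~\eqref{eq:old} is absent. The discrepancy can be traced to Eq.~\eqref{eq:exp}. The two waves carry the factors $Z_\pm\approx1\mp b^2/2E\fE$, with opposite signs, whereas in Ref.~\cite{Dvo26} both are assigned the factor $1-b^2/2E\fE$.

The massless limit gives a direct test. There $k_\pm=E\pm b$, and Eq.~\eqref{eq:far2} yields
\begin{equation}
P=\frac12\left(1-\sqrt{1-\frac{b^2}{E^2}}\,\cos2bL\right)+O\!\left(\frac1{EL}\right),
\end{equation}
while Eq.~\eqref{eq:old} gives $(1-b/E)\sin^2bL$. The remainder does not hide a linear term at $bL\sim1$. Indeed, for zero masses Eq.~\eqref{eq:exact} reads
\begin{equation}
A_B=\frac{\ii bL}{4E}\int_{-1}^1\dd u\,(E+k)e^{\ii kL}\left(J_0+\frac{\ii c}{k}J_1\right),\qquad k=\sqrt{E^2-b^2u^2}.
\end{equation}
At fixed $bL$, the terms linear in $b/E$ come from $\ii cJ_1/k$ and from $e^{\ii(k-E)L}\approx1-\ii b^2u^2L/2E$. Both are imaginary relative to the leading term. Thus $P=\sin^2bL+O(b^2/E^2)$.

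The differential cross-section has a larger correction than the total one. From $\mathcal Aw_-=\ii A_Bw_+-A_mw_-$ and Eqs.~\eqref{eq:P} and~\eqref{eq:Aexp}, we find
\begin{equation}\label{eq:asym}
s_y+\ii s_z=-2A_B^*A_m=-\frac{b}{\fE}\,\frac{M}{2E}\sin2\theta\sin\varphi+O(\varepsilon^{3/2})+O\!\left(\frac1{EL}\right).
\end{equation}
The antimuons are therefore distributed asymmetrically around the baseline. The asymmetry is linear in $m_{1,2}/E$ and depends on the Majorana phases. It arises from the interference of the magnetic and the mass mechanisms of lepton number violation.

\section{Discussion}\label{sec:DISC}

We have shown that the QFT description of the spin-flavor precession in a uniform field requires neither ultrarelativistic neutrinos nor the restriction to two flavors. Equation~\eqref{eq:square} replaces the anisotropic denominator with an average of free ones, after which the momentum integration is elementary. That step uses only the hermiticity of $W$. Equation~\eqref{eq:GN} therefore applies also to Dirac neutrinos and to uniform matter, provided that $E>\|W\|$.

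For the system of Ref.~\cite{Dvo26}, the exact probability is Eq.~\eqref{eq:exact}, and its long distance form is Eq.~\eqref{eq:far2}. We confirm the leading term of Eq.~\eqref{eq:old}. Its correction should be replaced by Eq.~\eqref{eq:corr}. Unlike the QM probability, Eqs.~\eqref{eq:corr} and~\eqref{eq:asym} depend on the mixing angle, the absolute masses and the CP phases. These effects are very small for active neutrinos. They become of order unity for heavy Majorana particles near the threshold, where Eq.~\eqref{eq:far2} should be used.

The QM picture fails qualitatively at large distances when $b>b_c$, however large the fixed energy is. According to Eq.~\eqref{eq:bc}, $b_c\ge\sqrt{|\Delta m^2|}/2$, which is about $4\times10^{-3}\,$eV for the solar mass splitting. For $\mu=10^{-11}\mu_{\rm B}$, this corresponds to $B\gtrsim7\times10^{16}\,$G. Active neutrinos in observed magnetic fields are thus subcritical and are described by Eq.~\eqref{eq:oblique}.

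The solution is exact within the model of Sec.~\ref{sec:QFT}. The field is static and uniform, the moments are given constants, and the charged leptons are free plane waves. Decoherence is not included. For $N>2$, we have not shown that the constant in Eq.~\eqref{eq:farN} is uniform when two wave numbers approach each other. The exact formula~\eqref{eq:GN} remains valid in that case.

\appendix
\section{Long distance estimate of the propagator}

In this Appendix, we prove Eq.~\eqref{eq:farN}. In the estimates we use the units $E=1$, so that $L\ge1$ and $\|W\|\le\epsilon_0<1$.

\paragraph{Reduction to a plane.}
The matrix $h=\alpha_1q_x+\alpha_2q_y+W$ anticommutes with $\alpha_3$, so $H^2=q_z^2+h^2$. With $\kappa^2=E^2-q_z^2$, the part of $(E-H)^{-1}$ even in $q_z$ is
\begin{equation}\label{eq:even}
\frac{E+h}{\kappa^2-h^2}=\frac{E+\kappa}{2\kappa}\frac1{\kappa-h}+\frac{E-\kappa}{2\kappa}\,\alpha_3\frac1{\kappa-h}\alpha_3 .
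\end{equation}
Only this part contributes at $z=0$. Let $g(\kappa)$ be the two dimensional Fourier transform of $(\kappa-h)^{-1}$ at the point $(L,0)$. We define $\tilde W=\alpha_1W\alpha_1=\alpha_2W\alpha_2$ and $\Lambda=(\kappa-W)\alpha_1$. Then
\begin{equation}
(\kappa-h)(\alpha_1\Lambda+\alpha_1q_x+\alpha_2q_y)=\Lambda^2-q_\perp^2,\qquad \Lambda^2=(\kappa-W)(\kappa-\tilde W).
\end{equation}
If $\alpha_1\psi$ is an eigenvector of $\Lambda$ with the eigenvalue $k$, then
\begin{equation}\label{eq:mode}
(\kappa-W)\psi=k\alpha_1\psi .
\end{equation}
Multiplying by $\psi^\dagger$ and taking the imaginary part, we find $|\operatorname{Im}k|\ge\operatorname{Im}\kappa$. For $\operatorname{Im}\kappa>0$, the matrix $\Lambda^2$ thus has a square root $K$ with the spectrum in the upper half-plane, and
\begin{equation}\label{eq:g}
g(\kappa)=-\frac\ii4\,\alpha_1\left[\Lambda H_0^{(1)}(KL)+\ii KH_1^{(1)}(KL)\right],
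\end{equation}
where $H^{(1)}_{0,1}$ are Hankel functions. The function $g$ is analytic in this half-plane.

Fix $t_0>0$ and let $\operatorname{Im}\kappa\ge t_0$. We write Eq.~\eqref{eq:g} as a Cauchy integral along a contour at the distance $t_0/2$ from the spectrum of $\Lambda$. On this contour $|\operatorname{Im}k|\ge\operatorname{Im}\kappa/2$. Bounding $(k-\Lambda)^{-1}$ by Cramer's rule, we get
\begin{equation}\label{eq:tail}
\|g(\kappa)\|\le C(1+|\kappa|)^{4N}e^{-L\operatorname{Im}\kappa/2},
\end{equation}
where $C$ depends only on $N$ and $t_0$.

As $q_z$ runs from $0$ to $\infty$, $\kappa$ runs from $E+\ii0$ to $\ii\infty$ in the first quadrant, and $\dd q_z/\kappa=-\dd\kappa/q_z$. By Eq.~\eqref{eq:tail}, we can deform this path to $\kappa=E+\ii t$. Equation~\eqref{eq:even} then gives
\begin{equation}\label{eq:Lap}
G(L\mathbf e_x)=-\frac{\ii}{2\pi}\int_0^\infty\dd t\,
\frac{(2E+\ii t)\,g(E+\ii t)-\ii t\,\alpha_3g(E+\ii t)\alpha_3}{\sqrt{t^2-2\ii Et}},
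\end{equation}
with the principal branch of the root. The part with $t>t_0$ is exponentially small in $L$.

\paragraph{Contribution of small $t$.}
For real $\kappa$ near $E$, the matrix $\kappa-W$ is positive. Hence $\Lambda$ is similar to the Hermitian matrix $(\kappa-W)^{1/2}\alpha_1(\kappa-W)^{1/2}$, which has $2N$ positive and $2N$ negative eigenvalues. By Rellich's theorem~\cite{Kato}, a Hermitian matrix that is analytic in one real parameter has analytic eigenvalues and analytic orthonormal eigenvectors, even at degeneracies. Thus $\Lambda=\sum_jk_j(\kappa)\Pi_j(\kappa)$ with analytic $k_j$ and $\Pi_j$ in a disc $|\kappa-E|\le2t_0$, if $t_0$ is small enough.

For the corresponding solutions of Eq.~\eqref{eq:mode}, orthogonality means that $\psi_i^\dagger\alpha_1\psi_j=0$ at $i\ne j$. Differentiating Eq.~\eqref{eq:mode} gives $\psi_i^\dagger\psi_j=k_j'\,\psi_i^\dagger\alpha_1\psi_j$ when $k_i=k_j$. At $\kappa=E$ this is the basis used in Eq.~\eqref{eq:farN}, and
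\begin{equation}
k_j'=\frac1{v_j},\qquad \alpha_1\Pi_j=\frac{\psi_j\psi_j^\dagger}{v_j},\qquad k_jv_j=\psi_j^\dagger(E-W)\psi_j>0 .
\end{equation}
The positive eigenvalues move into the upper half-plane at $t>0$, and $K=\Lambda$ on these modes. On the remaining modes $K=-\Lambda$, and the leading Hankel asymptotics cancel in Eq.~\eqref{eq:g}. For $0<t<t_0$ we obtain
\begin{equation}
g(\kappa)=e^{-3\pi\ii/4}\sum_{j=1}^{2N}\sqrt{\frac{k_j(\kappa)}{2\pi L}}\;\alpha_1\Pi_j(\kappa)\,e^{\ii k_j(\kappa)L}+O\big(L^{-3/2}e^{-tL}\big).
\end{equation}
The numbers $k_j(E+\ii t)$ and $k_j+\ii t/v_j$ differ by $O(t^2)$, and both have imaginary parts not less than $t$. Replacing the first by the second changes the exponential by $O(t^2Le^{-tL})$. We also put $t=0$ in the smooth prefactors. The total error in Eq.~\eqref{eq:Lap} is at most
\begin{equation}
CL^{-1/2}\int_0^\infty\frac{\dd t}{\sqrt t}\left(\frac1L+t+t^2L\right)e^{-tL}=O(L^{-2}).
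\end{equation}
In the main term, $(-2\ii Et)^{-1/2}=e^{\ii\pi/4}(2Et)^{-1/2}$ and $\int_0^\infty t^{-1/2}e^{-tL/v_j}\dd t=\sqrt{\pi v_j/L}$. Collecting the factors, we arrive at Eq.~\eqref{eq:farN}.

\paragraph{Uniformity for two flavors.}
By Cauchy's estimates, it suffices to find a disc around $\kappa=1$ in which the eigenvalues, their inverses and the spectral projectors of $\Lambda$ are analytic and bounded, with the radius and the bounds depending on $\epsilon_0$ only.

The eigenvalues are $\pm k_+(\kappa)$ and $\pm k_-(\kappa)$, given by Eq.~\eqref{eq:kpm} with $E\to\kappa$. For $|\kappa-1|\le(1-\epsilon_0)/2$, their moduli lie between $\|\Lambda^{-1}\|^{-1}\ge(1-\epsilon_0)/2$ and $\|\Lambda\|\le2$. Next,
\begin{equation}\label{eq:Rk}
R^2(\kappa)=R^2+4b^2(\kappa^2-1),\qquad R^2\ge4b^2(1-\epsilon_0^2).
\end{equation}
In a smaller disc, determined by $\epsilon_0$, we thus have $|R^2(\kappa)/R^2-1|\le1/2$. There $R(\kappa)$ and $k_\pm(\kappa)$ are analytic.

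The spectral projectors of $\Lambda^2$ are $\frac12[1\pm V(\kappa)/R(\kappa)]$, where $V(\kappa)=\Lambda^2-(\kappa^2-\bar m^2+b^2)$. Conjugation by $(1-W)^{1/2}$ turns $V(1)$ into a Hermitian matrix with the eigenvalues $\pm R$. Also, $V(\kappa)-V(1)=-(\kappa-1)(W+\tilde W)$ and $\|W+\tilde W\|=2b$. Therefore
\begin{equation}
\|V(\kappa)\|\le R\sqrt{\frac{1+\epsilon_0}{1-\epsilon_0}}+2b|\kappa-1| .
\end{equation}
By Eq.~\eqref{eq:Rk}, the ratio $V(\kappa)/R(\kappa)$ is bounded in terms of $\epsilon_0$, however small $R$ is. The projectors of $\Lambda$ follow upon multiplication by the bounded matrices $\frac12(1+\Lambda/k)$, where $k$ is the eigenvalue in question. This completes the proof.

\end{document}
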